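\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\kk}{\mathbf{k}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A short proof of Tikaradze's theorem on the Azumaya locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Tikaradze's theorem that an almost commutative
algebra in characteristic $p$, whose associated graded algebra is symplectic
outside codimension two and whose $p$-th powers lift to the center, is Azumaya
in codimension one on the smooth locus of its center. The same argument gives
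the equality of the smooth and Azumaya loci in his general criterion and for
symplectic reflection algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p>0$, and let $A$
be a prime $\kk$-algebra which is a finite module over its finitely generated
center $Z$. Left and right multiplication define a map
$$\mu:A\otimes_Z A^{\rm op}\longrightarrow \End_Z(A).$$
A prime $\mf p\in\spec Z$ lies in the \emph{Azumaya locus} if $A_{\mf p}$ is
free over $Z_{\mf p}$ and $\mu_{\mf p}$ is bijective. The closed points of this
open set are the central characters of the simple modules of largest dimension.
That dimension is the PI-degree of $A$, and its square is the rank of $A$ over
$Z$ \cite[Proposition 3.1]{BG}.

Brown and Goodearl \cite[Theorem 3.8]{BG} showed that, under homological
hypotheses on $A$, the Azumaya locus is the smooth locus of $\spec Z$ as soon as
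$A$ is Azumaya in codimension one. Brown and Changtong \cite{BC} verified this
condition for rational Cherednik algebras. Tikaradze \cite{T1} then derived it
from the Poisson geometry of $\Gr A$, which settled the case of all symplectic
reflection algebras. His proof localizes $A$, completes the Rees algebra, and
applies a theorem of Bezrukavnikov and Kaledin on formal quantizations
(\cite[Proposition 1.24]{BK2}, see also \cite[Proposition 3.8]{BK1}). It then
determines which primes lift to the completion and returns to $A$ by flat
descent. Bogdanova and Vologodsky \cite[Theorem 5]{BV} use the map $\mu$ to
prove a related result for equivariant quantizations of smooth symplectic
varieties, again taking the formal Azumaya property as input.

Here we simply take symbols of the operators in the image of $\mu$. These
symbols include all functions and all Hamiltonian vector fields. At a symplectic
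point such operators generate every endomorphism that is linear over $p$-th
powers. So the cokernel of $\mu$ has support of codimension at least two, and
the theorem follows. No Rees algebras, completions, descent or results on formal
quantizations are involved. The complete argument consists of Lemmas
\ref{symbols} and \ref{local}, whose only inputs are Hilbert's description of
dimension by growth and Nakayama's lemma.

Theorems \ref{main}, \ref{family} and \ref{sra} below are Theorems 2.2, 2.3 and
3.1 of \cite{T1}, the first two with slightly weaker hypotheses. The last two are
also obtained directly from the two lemmas, without the passage to central
quotients and spherical subalgebras made in \cite{T1}. We include a proof of the
case of the Brown--Goodearl theorem that they require.

The two devices we combine are not new. Lemma \ref{local} is the classical
computation behind Cartier descent \cite[Theorem 5.1]{K}; Tikaradze
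\cite[Section 2]{T2} applies a form of it to multiplications and commutators in
a formal quantization. The inclusion of $\Gr\End$ in $\End\Gr$ is used by Etingof
and Ginzburg \cite[Theorem 1.5]{EG} for their double centralizer property.

\section{General results}

All filtrations are increasing, exhaustive and bounded below. Submodules and
quotients carry the induced filtrations. The dimension of a finitely generated
module is that of its support, with $\dim 0=-\infty$.

Let $A$ be a nonnegatively filtered $\kk$-algebra with center $Z$, and put
$B=\Gr A$, $C=\Gr Z$. We assume that
\begin{equation}\label{standing}
\begin{gathered}
C \text{ is a finitely generated domain with } C_0=\kk,\\
B \text{ is a finitely generated torsion-free $C$-module.}
\end{gathered}
\end{equation}
Then $Z$ is a finitely generated domain and $A$ is a finitely generated
torsion-free $Z$-module. If $L$ is a filtered $Z$-module with $\Gr L$ finitely
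generated over $C$, then $L$ is finitely generated and
\begin{equation}\label{dim}
\dim L=\dim \Gr L.
\end{equation}
Indeed, lift homogeneous generators of $C$ and of $\Gr L$ to elements $z_i\in Z$
and $l_s\in L$. Then $L_j$ is spanned by the monomials $z^\alpha l_s$ of weighted
degree at most $j$, so by Hilbert's theorem both sides of \eqref{dim} are the
degree of growth of $\dim_\kk L_j$. In particular $\dim Z=\dim C$.

Say that $T\in\End_Z(A)$ has degree at most $i$ if $TA_j\subset A_{i+j}$ for all
$j$. Such a $T$ induces a $C$-linear endomorphism of $B$ of degree $i$, its
\emph{symbol}. Let
$$D\subset\End_C(B)$$
be the span of the symbols, in all degrees, of operators in the image of $\mu$.
This is a graded subalgebra containing the left and right multiplications by $B$.

\begin{lemma}\label{symbols}
If $\dim\big(\End_C(B)/D\big)\le\dim C-2$, then $A_{\mf p}$ is Azumaya for every
prime $\mf p$ of height at most one in the smooth locus of $\spec Z$.
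\end{lemma}

\begin{proof}
Choose finitely many $a_s\in A$ whose symbols generate $B$ over $C$. Then
$A_j=\sum_s Z_{j-\deg a_s}a_s$, so $T$ has degree at most $i$ if and only if
$Ta_s\in A_{i+\deg a_s}$ for all $s$. Hence degree defines an exhaustive
filtration on $\End_Z(A)$ which is bounded below. The symbol of $T$ in degree $i$
vanishes exactly when $T$ has degree at most $i-1$. Therefore
$$\Gr(\coker\mu)=\Gr\End_Z(A)/D\ \subset\ \End_C(B)/D.$$
By \eqref{dim}, $\dim\coker\mu\le\dim Z-2$, so $\mu_{\mf p}$ is surjective. Since
$Z_{\mf p}$ is a field or a discrete valuation ring, the torsion-free module
$A_{\mf p}$ is free, say of rank $N$. Thus $\mu_{\mf p}$ is a surjection between
free modules of rank $N^2$, and so is bijective.
\end{proof}

\begin{lemma}\label{local}
Let $R$ be a finitely generated commutative Poisson algebra, and let $C$ be a
subalgebra of its Poisson center containing $R^p$. Let $I\subset R$ be an ideal
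generated by elements of $C$. Suppose that $Y=\spec R/I$ is smooth of dimension
$m$ and symplectic at a maximal ideal $\mf m\supset I$, and put
$\mf n=\mf m\cap C$. Then $R_{\mf n}=R_{\mf m}$ is free of rank $p^m$ over
$C_{\mf n}$, and the algebra $\End_{C_{\mf n}}(R_{\mf n})$ is generated by
$R_{\mf n}$ and the derivations $\{f,-\}$, $f\in R$.
\end{lemma}

\begin{proof}
Since $R^p\subset C$, the ring $R$ is finite over $C$ and $R_{\mf n}=R_{\mf m}$.
Choose $y_1,\dots,y_m\in\mf m$ restricting to local coordinates on $Y$. As
$I\subset\mf nR$, they generate the maximal ideal of
$R_{\mf n}/\mf nR_{\mf n}$, and their $p$-th powers vanish in this ring. So the
monomials $y^\alpha$ with $0\le\alpha_i<p$ span it over $\kk$. By Nakayama's
lemma they span $R_{\mf n}$ over $C_{\mf n}$.

The matrix $(\{y_i,y_j\})$ is invertible over $R_{\mf n}$. Hence there are
$R_{\mf n}$-linear combinations $\partial_i$ of the derivations $\{y_j,-\}$ with
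$\partial_iy_j=\delta_{ij}$. For $0\le\beta_i<p$ define $C_{\mf n}$-linear
operators
$$\lambda_\beta(u)=(-1)^m\,\partial_1^{p-1}\cdots\partial_m^{p-1}
\big(y_1^{p-1-\beta_1}\cdots y_m^{p-1-\beta_m}\,u\big).$$
For $0\le j\le 2p-2$, the element $\partial_i^{p-1}(y_i^j)$ equals $-1$ if
$j=p-1$ and $0$ otherwise. Thus $\lambda_\beta(y^\alpha)=\delta_{\alpha\beta}$.
So the $y^\alpha$ form a basis, the $\lambda_\beta$ form the dual basis, and
every endomorphism $T$ equals $\sum_\beta T(y^\beta)\lambda_\beta$.
\end{proof}

Suppose now that $B$ is commutative. Its Poisson bracket is induced by the
commutator $[A_i,A_j]\subset A_{i+j-\ell}$, where $\ell$ is as large as possible
(the bracket is zero if $A$ is commutative). Thus, if $a\in A$ has symbol $f$,
then $\{f,-\}$ is the symbol of $\ad a$ in degree $\deg a-\ell$. Consequently
\emph{$D$ contains all the derivations $\{f,-\}$}, and $C$ lies in the Poisson
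center. We regard $\End_C(B)/D$ as a finitely generated graded $B$-module by left
multiplication, and write $W\subset X=\spec B$ for its support.

\begin{theorem}\label{main}
Let $A$ be a filtered algebra with $A_0=\kk$ and center $Z$, such that $B=\Gr A$
is a finitely generated commutative domain and $B^p\subset\Gr Z$. Suppose that
the smooth locus of $X=\spec B$ is symplectic and that its complement has
codimension at least $2$. Then the non-Azumaya points of the smooth locus of
$\spec Z$ form a subset of codimension at least $2$.
\end{theorem}

\begin{proof}
Condition \eqref{standing} holds because $B$ is finite over $B^p$. By Lemma
\ref{local} with $R=B$ and $I=0$, the set $W$ contains no smooth point of $X$.
Hence $\dim W\le\dim X-2$, and Lemma \ref{symbols} applies.
\end{proof}

To pass from codimension one to the whole smooth locus, and to find the
PI-degree, we need two standard facts. The first is a case of
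\cite[Lemma 2.3]{T1}, and the second is a version of \cite[Theorem 3.8]{BG}.
In the next lemma $B$ need not be commutative.

\begin{lemma}\label{purity}
Assume \eqref{standing}.

{\rm(a)} The rank of $A$ over $Z$ equals the rank of $B$ over $C$.

{\rm(b)} Suppose that $B$ has finite global dimension and is a Cohen--Macaulay
$C$-module. If the conclusion of Lemma \ref{symbols} holds, then the Azumaya
locus is the smooth locus of $\spec Z$.
\end{lemma}

\begin{proof}
(a) Take a maximal $C$-linearly independent family of homogeneous elements of
$B$. Their lifts are a basis of a free $Z$-submodule $F\subset A$, and $B/\Gr F$
is torsion. By \eqref{dim}, $A/F$ is torsion too.

(b) The module $B$ is graded free over the polynomial ring on a homogeneous
system of parameters of $C$. Lifting the parameters and a basis, we see that $A$
is finite and free over a polynomial subring of $Z$. So $A$ is a maximal
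Cohen--Macaulay $Z$-module, and by the Auslander--Buchsbaum formula it is locally
free on the smooth locus. There $\mu$ is a map between vector bundles of equal
rank. Its determinant vanishes at no prime of height at most one, and hence
vanishes nowhere.

Conversely, suppose that $A_{\mf p}$ is Azumaya, so free over $Z_{\mf p}$. Since
$\Gr A$ has finite global dimension, so does $A$ \cite[7.6.18]{MR}. Localizing a
finite projective resolution of the $A$-module $A/\mf pA$ gives a finite
$Z_{\mf p}$-projective resolution of a nonzero vector space over the residue
field. By Serre's criterion $Z_{\mf p}$ is regular.
\end{proof}

\begin{theorem}\label{family}
Let $A$ be a filtered algebra with $A_0=\kk$ and center $Z$, such that $B=\Gr A$
is a smooth finitely generated commutative domain and $B^p\subset\Gr Z$. Let
$Z'\subset Z$ be a subalgebra, and put $I=B\,(\Gr Z')_+$. Suppose that
$Y=\spec B/I$ is integral of dimension $2d$, and that its smooth locus is
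symplectic with complement of codimension at least $2$. Then the Azumaya locus is
the smooth locus of $\spec Z$, and $A$ has PI-degree $p^d$.
\end{theorem}

\begin{proof}
Being smooth and graded with $B_0=\kk$, the ring $B$ is a polynomial ring on
homogeneous generators. Let $W'$ be an irreducible component of $W$. Both $W'$
and $Y$ are cones in the affine space $X$, so they meet at the origin. By Lemma
\ref{local}, $W'\cap Y$ lies in the singular locus of $Y$. Therefore
$$\dim W'+\dim Y-\dim X\ \le\ \dim(W'\cap Y)\ \le\ \dim Y-2,$$
that is, $\dim W'\le\dim X-2$. Lemmas \ref{symbols} and \ref{purity}(b) give the
equality of the two loci. By Lemma \ref{local} at a smooth point of $Y$, the rank
of $B$ over $C$ is $p^{2d}$. Lemma \ref{purity}(a) now gives the PI-degree.
\end{proof}

\section{Applications to symplectic reflection algebras and enveloping algebras}

Let $(V,\omega)$ be a symplectic vector space of dimension $2n$. Let
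$G\subset Sp(V)$ be a finite group of order prime to $p$, generated by
\emph{symplectic reflections}, that is, by elements $s$ such that $1-s$ has rank
two. Write $\omega_s$ for the alternating form which has radical $\ker(1-s)$ and
agrees with $\omega$ on the image of $1-s$. Fix $t\in\kk^\times$ and a
conjugation invariant function $c$ on the set of symplectic reflections. The
symplectic reflection algebra $H=H_{t,c}$ of \cite{EG} is the quotient of
$T(V)\rtimes G$ by the relations
$$[u,v]=t\,\omega(u,v)+\sum_s c(s)\,\omega_s(u,v)\,s,\qquad u,v\in V.$$
It is filtered by $\deg V=1$, $\deg G=0$. Put $S=\Sym V$ and $R=S^G$. As in
\cite{T1}, we start from the PBW theorem \cite[Theorem 1.3]{EG} and from
Etingof's theorem on the center \cite[Appendix]{BFG}. They give
\begin{equation}\label{pbw}
\Gr H=S\rtimes G,\qquad R^p\subset\Gr Z(H).
\end{equation}
See \cite[\S\S2.2--2.3]{BC} for these statements when $p$ is odd. We check the
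case $p=2$ after the proof of the theorem.

\begin{theorem}\label{sra}
The Azumaya locus of $H$ is the smooth locus of $\spec Z(H)$, and $H$ has
PI-degree $p^n|G|$.
\end{theorem}

\begin{proof}
Take $A=H$. The center of $B=S\rtimes G$ is $R$, so $R^p\subset C\subset R$ and
\eqref{standing} holds. Moreover $B$ is a Cohen--Macaulay $C$-module, and it has
finite global dimension because $p\nmid|G|$. Give $S$ and $R$ the Poisson bracket
defined by $t\omega$.

We first show that for $f\in R$ homogeneous of degree $j$, the derivation
$\{f,-\}$ of $R$ is the restriction of an element of $D$. By averaging, lift $f$
to a $G$-invariant linear combination $a\in H$ of products of $j$ elements of
$V$. Then $[a,G]=0$ and $[a,V]\subset H_{j-1}$, so $\ad a$ has degree at most
$j-2$. Its symbol $\xi\in D$ in that degree is a derivation of $B$. The
congruence
$$\xi(u)\equiv\{f,u\}\mod \bigoplus_{g\ne1}Sg$$
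holds for $u\in V$ by the defining relations, and then for $u\in S$ by the
Leibniz rule. A derivation preserves the center, so $\xi(u)=\{f,u\}$ for
$u\in R$. As $\xi$ kills $C$, it also follows that $C$ lies in the Poisson center
of $R$.

Let $\mf m\subset R$ be the maximal ideal of a free $G$-orbit in $V^*$, and put
$\mf n=\mf m\cap C$. Near this orbit $V^*\to\spec R$ is an \'etale Galois cover.
Hence $\spec R$ is smooth and symplectic at $\mf m$, and
$B_{\mf n}=\End_{R_{\mf n}}(S_{\mf n})$ is the algebra of $|G|\times|G|$ matrices
over $R_{\mf n}$. Let $e_{ij}$ be its matrix units. The matrix entries
$$\phi_{ij}:B_{\mf n}\to R_{\mf n},\qquad \phi_{ij}(b)=\sum_l e_{li}\,b\,e_{jl},$$
belong to $D_{\mf n}$. By Lemma \ref{local} and the previous paragraph,
$R_{\mf n}$ has a $C_{\mf n}$-basis of $p^{2n}$ elements $y^\alpha$ whose dual
basis $\lambda_\alpha$ consists of restrictions of elements of $D_{\mf n}$. So
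the basis $y^\alpha e_{ij}$ of $B_{\mf n}$ has dual basis
$\lambda_\alpha\phi_{ij}\in D_{\mf n}$. Composing with left multiplications, we
get $D_{\mf n}=\End_{C_{\mf n}}(B_{\mf n})$. We also see that $B$ has rank
$p^{2n}|G|^2$ over $C$.

The fixed space of a nontrivial element of $G$ is a proper symplectic subspace,
so it has codimension at least $2$. Thus Lemmas \ref{symbols} and \ref{purity}
apply and give both assertions. (The algebra $H$ is prime, being torsion-free
over its center with simple generic fiber.)
\end{proof}

It remains to check \eqref{pbw} for $p=2$, when $|G|$ is odd. Let $K$ be the
subgroup generated by two symplectic reflections. The $K$-stable complement of
$V^K$ is symplectic of dimension at most $4$, and its irreducible constituents
are nontrivial and of odd dimension. A constituent of dimension $3$ would leave a
single character, which would be self-dual and hence trivial. So all constituents
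are characters, and $K$ is abelian. Hence $G$ is abelian, and $V$ is an
orthogonal sum of $G$-stable symplectic planes. Each symplectic reflection moves
just one plane, so $H$ is a tensor product and we may assume that $\dim V=2$.

Then $G$ is cyclic of some order $r$, and for a faithful character $\chi$ the
relations read
$$sx=\chi(s)xs,\qquad sy=\chi(s)^{-1}ys,\qquad [x,y]=t+\sum_{s\ne1}c(s)s.$$
This is an iterated Ore extension of $\kk G$, which gives the PBW property. The
relations imply $[x^r,y]=rtx^{r-1}$ and $[x,y^r]=rty^{r-1}$. The element
$h=xy+\sum_{s\ne1}c(s)(\chi(s)-1)^{-1}s$ commutes with $G$ and satisfies
$[h,x]=-tx$, $[h,y]=ty$. Therefore $x^{pr}$, $y^{pr}$ and $h^p-t^{p-1}h$ are
central, and their symbols generate $R^p$.

\medskip

Finally, let $\mf g$ be the Lie algebra of a semisimple group, with $p$
sufficiently large. As observed in \cite{T1}, Theorem \ref{family} applies to the
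enveloping algebra of $\mf g$. The $p$-center lifts $B^p$, and if $Z'$ is the
Harish-Chandra center then $Y$ is the nilpotent cone. This recovers the theorem
of Brown and Goodearl \cite{BG} that the smooth and Azumaya loci of this algebra
are equal.

\end{document}
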